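\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\lo}{\preccurlyeq}
\renewcommand{\theta}{\vartheta}

\begin{document}
\title[Estimates of $\theta$ in short intervals]{Estimates of $\theta$ in short intervals\\ beyond the classical consequences of R.H.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical estimates of Chebyshev's function $\theta$ under the Riemann Hypothesis bound the contribution of each zero by its modulus. We show that, at the heights which govern intervals of length about $\sqrt x$, at least one thirteenth of this total cancels. We obtain a sharper bound for $\theta(x+h)-\theta(x)-h$, and we show that $(x,x+\frac79\sqrt x\ln x]$ contains $\gg\sqrt x$ primes for all large $x$. The previous constant was about $0.836$.
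\end{abstract}

\maketitle

\section{Introduction}

Error bounds in the prime number theorem are needed on short intervals as well as on $[1,x]$. They are usually expressed through the functions
$$\theta(x)=\sum_{p\leqs x}\ln p,\qquad \psi(x)=\sum_{n\leqs x}\Lambda(n).$$
\textsc{Dusart} \cite[Theorem 5.2]{Du} proved, without the Riemann Hypothesis (RH), a family of inequalities $|\theta(x)-x|<\eta_kx/\ln^kx$. Applying them at both ends of an interval, he found a prime in $[x,x+x/(25\ln^2x)]$ for $x\geqs396\,738$. His bounds were sharpened in \cite{BK,CH,FJ}, among other works.

In November 2026, \textsc{Alp\"oge} and Claude \cite{Al} released a proof, formalized in Lean, that every zero of a Dirichlet $L$-function in $0<\Re s<1$ has real part $1/2$; see the account by \textsc{Banks} \cite{Ba}. We use this theorem throughout. A reader who prefers may treat it as a hypothesis.

The estimates to be improved are therefore those which used to be conditional. \textsc{Schoenfeld} \cite{Sc} showed that $|\theta(x)-x|<\sqrt x\ln^2x/(8\pi)$ for $x\geqs599$, and \textsc{Lee} \& \textsc{Nosal} \cite{LN} refined the lower order terms. For $\sqrt x\ln x\leqs h\leqs x^{3/4}$, \textsc{Cully-Hugill} \& \textsc{Dudek} \cite{CD} gave an explicit form of
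$$|\psi(x+h)-\psi(x)-h|\leqs\frac1\pi\sqrt x\ln x\,\ln\frac h{\sqrt x\ln x}+O(\sqrt x\ln x).$$
\textsc{Cram\'er} showed that $(x,x+c\sqrt x\ln x]$ contains a prime for some $c$ and all large $x$. \textsc{Carneiro}, \textsc{Milinovich} \& \textsc{Soundararajan} \cite{CMS} obtained $c=21/25$, which numerical optimization lowers to about $0.836$ \cite{CPL}.

Our results are as follows. If $h\geqs\sqrt x\ln x$ and $h=x^{1/2+o(1)}$, then
\begin{equation}\label{local}
|\theta(x+h)-\theta(x)-h|\leqs\Big(\frac{24}{13\pi^2}+o(1)\Big)\sqrt x\ln x\,\ln\frac h{\sqrt x\ln x}+O(\sqrt x\ln x).
\end{equation}
For still shorter intervals and all large $x$,
\begin{equation}\label{gap}
\theta(x+c\sqrt x\ln x)-\theta(x)\gg\sqrt x\ln x\qquad\text{with }c=\frac{252}{325}<\frac79 .
\end{equation}
Both come from a bound for $\sum x^{i\gamma}$ over zeros $\frac12+i\gamma$ in a short range of heights near $\sqrt x$, where we gain a factor $12/13$ over the number of terms. Without this gain the constants would be $2/\pi^2$ and $21/25$. A smaller gain persists down to height $x^{3/7}$, and as a by-product
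\begin{equation}\label{global}
|\theta(x)-x|<\frac{95}{96}\cdot\frac{\sqrt x\ln^2x}{8\pi}\qquad\text{for all large }x .
\end{equation}

We construct a function $M$ whose mean over the zeros is positive, while $x^{i\gamma}M(\gamma)$ and $x^{i\gamma}M(\gamma)^2$ have mean $o(1)$. Then $x^{i\gamma}$ may be replaced by $x^{i\gamma}(1-\sigma M(\gamma))^2$, whose modulus is smaller on average for a suitable constant $\sigma$. The function $M$ is modelled on a part of the mollified zeta function. We compute its mean by the method of \textsc{Conrey}, \textsc{Ghosh} \& \textsc{Gonek} \cite{CGG}, and its mean square by \textsc{Landau}'s formula (see \cite{Go}). The twisted means need a power saving over the double large sieve of \textsc{Bombieri} \& \textsc{Iwaniec} \cite{BI}. Proposition~\ref{bil} gives one whenever both variables are smaller than the phase by a power.

One would like to take $c$ arbitrarily small in (\ref{gap}), and to have $o(\sqrt x\ln^2x)$ in (\ref{global}). We prove neither. We have also not computed how large $x$ must be, so the numerical tables of \cite{Du,BK} are unaffected.

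\section{Useful bounds for exponential sums}

\subsection{Conventions}
All parameters may depend on $T$, which tends to infinity. We write $e(z)=e^{2\pi iz}$, and $f\lo g$ when $f\ll T^{o(1)}g$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for a prescribed, arbitrarily large $A$. A \emph{weight} is a smooth function, supported in a fixed compact set, whose derivative of each fixed order is $\lo1$. The letter $\delta$ denotes a positive constant, depending on $\eps$, which may change from line to line.

By Fourier inversion, a weight in several variables can be absorbed into the coefficients of a multilinear form at a cost $\lo1$. We call this separating the variables.

We use stationary phase in the following form \cite[Theorems 7.7.1, 7.7.5, 7.7.6]{Ho}. Let $W(s,z)$ be a weight and let $F$ exceed a fixed positive power of $T$. Let $\Phi(s,z)$ be real, with bounded derivatives on a box containing a fixed neighbourhood of the support of $W$. If $|\partial_s\Phi|\gg1$ there, then $\int We(F\Phi)\,ds\ll F^{-A}$. If $|\partial_s^2\Phi|\gg1$ there, then up to a negligible error
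\begin{equation}\label{sp}
\int W(s,z)\,e(F\Phi(s,z))\,ds=F^{-1/2}W^*(z)\,e(F\Phi^*(z)).
\end{equation}
Here $\Phi^*(z)$ is the value of $\Phi(\cdot,z)$ at its critical point, and $W^*$ is a weight which vanishes unless that point exists and lies in the support of $W$.

\subsection{Bilinear sums}
\begin{prop}\label{bil}
Fix $\eps>0$, $p\ne0$ and $q<0$. If $F\asymp T$ and $1\ll N,N'\ll T^{1-\eps}$, then
$$\sum_{n\asymp N}\sum_{n'\asymp N'}a_nb_{n'}\,e\Big(F\Big(\frac nN\Big)^p\Big(\frac{n'}{N'}\Big)^q\Big)\ll T^{1/2-\delta}\|a\|_2\|b\|_2 .$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{iter} with $\Phi(s,s')=s^ps'^q$, $z=0$ and $n_0=n_0'=0$.
\end{proof}

The next proof is a bilinear version of the iteration of \textsc{van der Corput}'s two processes \cite{GK}. It also resembles the iteration of nonlinear twists in \cite{KP}.

\begin{lemma}\label{iter}
Fix $\eps>0$, $q<0$ and an integer $j$. Let $W(s,s')$ be a weight. Suppose that, on a fixed neighbourhood of its support, $\Phi$ is real with bounded derivatives and
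\begin{equation}\label{class}
\partial_s\Phi(s,s')=g(s)|s'-z(s)|^q+o(1),\qquad |g(s)|\asymp|s'-z(s)|\asymp1,
\end{equation}
where $g,z$ have bounded derivatives and every derivative of the error is $o(1)$. Let
$$1\ll N,N'\ll FT^{-\eps},\qquad F\ll T^{j\eps/2},$$
and put $s=(n-n_0)/N$, $s'=(n'-n_0')/N'$ with $n_0,n_0'$ real. Then the matrix $\big(W(s,s')e(F\Phi(s,s'))\big)_{n,n'\in\mathbb Z}$ has operator norm $\ll F^{1/2}T^{-\delta}$, where $\delta=\delta(\eps,j)>0$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $q<0$ at once. If $N'\leqs T^{\eps/2}$, the norm is $\lo(NN')^{1/2}\ll F^{1/2}T^{-\eps/4}$. This covers $j\leqs2$.

Let $N'>T^{\eps/2}$. After a partition of unity and separation of the variables, we may replace $W$ by the indicator of a small rectangle. Let $w(s')\geqs0$ be a smooth majorant of the indicator of its second side. Put $J=T^{\eps/2}$ and cut the range of $n$ into $O(F/(JN'))$ blocks of length $JNN'/F=o(N)$. The squared norm of the matrix is at most the sum of the squared norms of the blocks. For one block, the squared norm is at most the norm of
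$$G(n_1,n_2)=\sum_{n'}w(s')\,e\big(F(s_1-s_2)\Psi\big),\qquad
\Psi=\int_0^1\partial_s\Phi(s_2+v(s_1-s_2),s')\,dv .$$
If $s_0$ is a point of the block, then $\Psi=g(s_0)|s'-z(s_0)|^q+o(1)$, together with all derivatives in $s'$. In particular $|\partial_{s'}\Psi|\asymp|\partial_{s'}^2\Psi|\asymp1$.

The diagonal of $G$ is $O(N')$. By Poisson summation, $G=\sum_ke(-kn_0')G_k$ with
$$G_k(n_1,n_2)=N'\int w(s')\,e\big(F(s_1-s_2)\Psi-kN's'\big)\,ds'.$$
Off the diagonal, $F|s_1-s_2|\geqs F/N\gg T^\eps$. So, up to a negligible total, only the terms with
$$1\leqs|k|\ll J,\qquad |n_1-n_2|\asymp N_k:=|k|NN'/F$$
remain there. Fix such a $k$; we may assume $N_k\gg1$. Then $G_k$ is a band matrix of width $O(N_k)$, and it suffices to bound its restrictions to $n_1,n_2=n_*+O(N_k)$, uniformly in $n_*$.

Put $\sigma_i=(n_i-n_*)/N_k$ and $F_k=|k|N'$. Since $N_k=o(N)$, the phase in $G_k$ is $F_k$ times
$$(\sigma_1-\sigma_2)\,g(s_0)|s'-z(s_0)|^q\mp s'+o(1),$$
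and the error is $o(1)$ with all its derivatives in $\sigma_1,\sigma_2,s'$. The critical point of the main term satisfies $|s'-z(s_0)|^{1-q}=|qg(s_0)(\sigma_1-\sigma_2)|$. Hence (\ref{sp}) and the implicit function theorem give, up to a negligible error,
$$G_k=N'F_k^{-1/2}W^*(\sigma_1,\sigma_2)\,e(F_k\Phi^*),\qquad
\Phi^*=c_0+c_1|\sigma_1-\sigma_2|^{1/(1-q)}+o(1),$$
again with all derivatives. Here $|c_1|\asymp1$, and on the support of $W^*$ the difference $\sigma_1-\sigma_2$ has a fixed sign and modulus $\asymp1$. Thus $\Phi^*$ satisfies (\ref{class}) with $z(\sigma_1)=\sigma_1$ and exponent $q/(1-q)<0$. Moreover
$$F_k/N_k=F/N\gg T^\eps,\qquad F_k\ll JN'\ll FT^{-\eps/2}.$$
The induction hypothesis gives $\|G_k\|\ll N'T^{-\delta}$. The squared norm of the original matrix is therefore
$$\lo\frac F{JN'}\big(N'+JN'T^{-\delta}\big)=F\big(T^{-\eps/2}+T^{-\delta}\big).\qedhere$$
\end{proof}

\subsection{Trilinear sums}
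The following estimate is of a known kind. The method is \textsc{Heath-Brown}'s \cite{HB2}; compare the Type II sums in \cite{BH}.

\begin{lemma}\label{tri}
Let $H,U,V\gg1$ satisfy $xH/(UV)\asymp T$, $U\ll T^{1-\eps}$ and $HVU^{1/2}\ll T^{1-\eps}$. If $a_{c,v},b_u\lo1$, then
$$S=\sum_{c\asymp H}\sum_{v\asymp V}\sum_{u\asymp U}a_{c,v}b_u\,e\Big(\frac{xc}{uv}\Big)\ll(HUVT)^{1/2}T^{-\delta}.$$
\end{lemma}

\begin{proof}
Cut the range of $c/v$ into $Q\asymp T^{1-\eps}/U$ equal intervals. By Cauchy's inequality,
$$|S|^2\lo QU\sum_{|cv'-c'v|\ll HV/Q}\Big|\sum_{u\asymp U}e\Big(\frac xu\Big(\frac cv-\frac{c'}{v'}\Big)\Big)\Big| .$$
Each value $j=|cv'-c'v|$ occurs $\lo HV$ times. For $j\geqs1$ the phase has size $Y\asymp Tj/(HV)\ll T/Q$, and the exponent pair $(\frac12,\frac12)$ bounds the inner sum by $O(Y^{1/2}+U/Y)$; see \cite{GK}. As $HV\ll T$, summation over $j$ gives
$$|S|^2\lo HUV\big(QU+HV(T/Q)^{1/2}\big)\ll HUV\,T^{1-\eps/2}.\qedhere$$
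\end{proof}

\section{On the sums of $x^{i\gamma}$}

Zeros $\rho=\frac12+i\gamma$ of $\zeta$ are counted with multiplicity, and $\cL=\ln T$.

\begin{theorem}\label{zeros}
Let $x\to\infty$, let $T=x^\tau$ with $3/7\leqs\tau\leqs1/2$, and let $T^{1-o(1)}\leqs K\leqs T$. Then
$$\Big|\sum_{T<\gamma\leqs T+K}x^{i\gamma}\Big|\leqs\Big(1-\frac{7\tau-3}{6+\tau}+o(1)\Big)\frac{K\ln T}{2\pi}.$$
In particular the factor in parentheses is $12/13+o(1)$ when $\tau\to1/2$.
\end{theorem}

Write $x=T^{2+\ell}$, so that $0\leqs\ell\leqs1/3$. Let $\eps,\nu>0$ be fixed, with
\begin{equation}\label{par}
3\ell+5\nu\leqs1-4\eps,
\end{equation}
and put $\lambda=\frac12-\eps$, $B=T^\lambda$, $C=T^\nu$. For $t>0$ define
$$X(t)=e^{i\pi/4}\Big(\frac t{2\pi e}\Big)^{-it},\qquad
M(t)=-\frac{X(t)}{\cL}\sum_{\substack{b\leqs B,\ c\leqs C\\(b,c)=1}}\frac{\mu(b)\,b}{\varphi(b)\sqrt{bc}}\Big(\frac cb\Big)^{it}.$$
Let $w\geqs0$ be a weight supported in $[\frac12,3]$ with $\int w\geqs T^{-o(1)}$, and set
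$$\mathcal N=\frac{T\cL}{2\pi}\int w,\qquad \langle f\rangle=\frac1{\mathcal N}\sum_\gamma w(\gamma/T)f(\gamma).$$

\begin{proof}[Proof of Theorem~\ref{zeros}]
Passing to a subsequence, we may assume that $\ell$ tends to a limit $\ell_0$. If $\ell_0=1/3$, it suffices to count the zeros. Otherwise choose $\eps,\nu$ so that (\ref{par}) holds for large $x$, and let $\sigma=1/(1+\lambda-\nu)$. Lemma~\ref{twist} below gives
$$\langle x^{it}\rangle=\langle x^{it}(1-\sigma M)^2\rangle+o(1).$$
Hence, by Lemma~\ref{mom},
$$|\langle x^{it}\rangle|\leqs\langle|1-\sigma M|^2\rangle+o(1)=1-\frac{\lambda\nu}{1+\lambda-\nu}+o(1).$$
Take $0\leqs w\leqs1$ such that $w(t/T)$ equals the indicator of $(T,T+K]$ except within $\eps K$ of its ends. These two ranges contain $O(\eps K\cL)$ zeros. Now let $\eps\to0$ and $\nu\to(1-3\ell_0)/5$. The saving tends to $(1-3\ell_0)/(13+6\ell_0)$, and $(1-3\ell)/(13+6\ell)=(7\tau-3)/(6+\tau)$.
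\end{proof}

\subsection{Explicit formula}
Let $\Omega(t)=\Re\frac{\Gamma'}\Gamma(\frac14+\frac{it}2)-\ln\pi$. By Stirling's formula, $\Omega(t)=\cL+O(1)$ for $t\asymp T$, and $w(s)\Omega(Ts)$ is a weight.

\begin{lemma}\label{expl}
Let $f(t)=w(t/T)X(t)^ky^{it}$ with $k\in\{0,1,2\}$ and $T^{-5}\leqs y\leqs T^5$. Up to a negligible error,
$$\sum_\gamma f(\gamma)=\frac1{2\pi}\int f(t)\Big(\Omega(t)-\sum_{m\leqs T^{10}}\frac{\Lambda(m)}{\sqrt m}(m^{it}+m^{-it})\Big)dt .$$
\end{lemma}

\begin{proof}
Let $g(u)=\frac1{2\pi}\int f(t)e^{-itu}dt$. Integration by parts shows that $g$ and its derivatives are $O((T|u|)^{-A})$ for $|u|\geqs10\cL$. Take a cutoff $\omega$ with bounded derivatives, equal to $1$ for $|u|\leqs10\cL$ and to $0$ for $|u|\geqs10\cL+1$. For $f_1(t)=\int g(u)\omega(u)e^{itu}du$, Weil's formula \cite[Theorem 5.12]{IK} reads
$$\sum_\gamma f_1(\gamma)=\sum_\pm f_1(\pm i/2)+\frac1{2\pi}\int f_1\Omega-\sum_\pm\sum_m\frac{\Lambda(m)}{\sqrt m}(g\omega)(\pm\ln m).$$
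On the real line $f_1-f\ll T^{-A}(1+|t|)^{-2}$, and every $\gamma$ is real. Finally $f_1(\pm i/2)$ is negligible, because $\int\omega(u)e^{\mp u/2-itu}du$ is negligible for $t\asymp T$.
\end{proof}

For $k=1,2$, the phase of $X(t)^ky^{it}$ is stationary at $t=2\pi y^{1/k}$. So, up to a negligible error,
\begin{equation}\label{chi}
\int w(t/T)X(t)^ky^{it}dt=T^{1/2}w^*(y^{1/k}/T)\,e(ky^{1/k}),
\end{equation}
where $w^*$ is a weight supported in $[\frac1{4\pi},\frac3{2\pi}]$. For $k=1$ and $y\asymp T$, the leading term of the expansion gives
\begin{equation}\label{chi1}
\frac1{2\pi}\int w(t/T)X(t)y^{it}dt=\sqrt y\,\big(e(y)\,w(2\pi y/T)+O(T^{-1+o(1)})\big).
\end{equation}

\subsection{Mean values}
\begin{lemma}\label{mom}
We have $\langle1\rangle\to1$, $\langle M\rangle\to\lambda\nu$ and $\langle|M|^2\rangle\to\lambda\nu(1+\lambda-\nu)$.
\end{lemma}

\begin{proof}
The first limit is Lemma~\ref{expl} with $k=0$, $y=1$. For the others, put $r(b)=\mu^2(b)b/\varphi(b)^2$. We have $\sum_{b\leqs Y}\mu^2(b)/\varphi(b)=\ln Y+O(1)$ and
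$$\sum_{c\leqs Z,\ (c,b)=1}\frac1c=\frac{\varphi(b)}b\ln Z+O\Big(\sum_{d\mid b}\frac{\ln2d}d\Big).$$
Also $\sum_{b\leqs T,\,d\mid b}r(b)\ll r(d)\cL$. Hence, for $1\leqs Y,Z\leqs T$,
\begin{equation}\label{S}
S(Y,Z):=\sum_{\substack{b\leqs Y,\ c\leqs Z\\(b,c)=1}}\frac{r(b)}c=\ln Y\ln Z+O(\cL).
\end{equation}

\emph{The mean.} Apply Lemma~\ref{expl} with $k=1$ and $y=c/b$. Since $C=o(T)$, only the terms $m^{it}$ have a stationary point, and (\ref{chi1}) gives
$$\mathcal N\langle M\rangle=\frac1\cL\sum_{b\leqs B}\frac{\mu(b)}{\varphi(b)}\sum_{\substack{c\leqs C\\(c,b)=1}}\sum_m\Lambda(m)\,e\Big(\frac{mc}b\Big)w\Big(\frac{2\pi mc}{bT}\Big)+O(BT^{o(1)}).$$
The terms with $(m,b)>1$ contribute $\lo C$. In the others write
$$e(mc/b)=\frac1{\varphi(b)}\sum_{\chi\bmod b}\mathfrak g(\bar\chi)\chi(mc).$$
The Gauss sums satisfy $|\mathfrak g(\bar\chi)|\leqs\sqrt b$, and $\mathfrak g(\chi_0)=\mu(b)$ for the principal character. With $\tilde w$ the Mellin transform of $w$, the sum over $c$ and $m$ attached to $\chi$ is
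$$-\frac1{2\pi i}\int_{(2)}\tilde w(s)\Big(\frac{bT}{2\pi}\Big)^s\frac{L'}L(s,\chi)D(s,\chi)\,ds,\qquad D(s,\chi)=\sum_{c\leqs C}\frac{\chi(c)}{c^s}.$$
Move the line to $\Re s=\frac12+\frac1\cL$. By the Riemann Hypothesis for $L(s,\chi)$, the only pole crossed is $s=1$, for $\chi=\chi_0$. These poles contribute $\mathcal N S(B,C)/\cL^2$ to $\mathcal N\langle M\rangle$.

On the new line $L'/L\ll\cL\ln(b(|s|+2))$. By orthogonality, the mean of $|D(s,\chi)|^2$ over $\chi$ is $\ll(1+C/b)\cL$. The remaining contribution is therefore
$$\lo\sum_{b\leqs B}\frac{\sqrt b}{\varphi(b)}(bT)^{1/2}\Big(1+\frac Cb\Big)^{1/2}\lo T^{1/2}\big(B+\sqrt{BC}\big)\ll T^{1-\delta}.$$
Now (\ref{S}) gives $\langle M\rangle\to\lambda\nu$.

\emph{The mean square.} For a reduced fraction $q=c/b$ with $b\leqs B$, $c\leqs C$, put $a(q)=\mu(b)(r(b)/c)^{1/2}$, and put $a(q)=0$ for other $q$. Then $|M(t)|=|\sum a(q)q^{it}|/\cL$. If $q,q'$ are in the support of $a$ and $qm\ne q'$, then $|\ln(qm/q')|\gg1/(BC)\geqs T^{-7/10}$. So Lemma~\ref{expl} with $k=0$ gives
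\begin{equation}\label{sq}
\langle|M|^2\rangle=\frac{S(B,C)}{\cL^2}-\frac2{\cL^3}\sum_m\frac{\Lambda(m)}{\sqrt m}\sum_qa(q)a(qm)+o(1).
\end{equation}
For $m=p^j$, a pair $(q,qm)$ which contributes has one of the forms
$$\Big(\frac cb,\frac{cp^j}b\Big)\text{ with }p\nmid b,\qquad\Big(\frac c{bp},\frac{cp^{j-1}}b\Big)\text{ with }p\nmid bc,$$
where $(b,c)=1$. The product $a(q)a(qm)$ is then $p^{-j/2}r(b)/c$ and $-\frac p{p-1}p^{-j/2}r(b)/c$ respectively.

Thus $j\geqs2$ contributes $O(\cL^2)$ to the double sum in (\ref{sq}). For $j=1$, dropping the factor $p/(p-1)$ and the conditions $p\nmid b$, $p\nmid bc$ costs $O(\cL^2\sum_p\ln p/p^2)$. By (\ref{S}) and Mertens' theorem, the double sum is
$$\sum_{p\leqs C}\frac{\ln p}pS\Big(B,\frac Cp\Big)-\sum_{p\leqs B}\frac{\ln p}pS\Big(\frac Bp,C\Big)+O(\cL^2)=\frac{\lambda\nu^2-\lambda^2\nu}2\cL^3+O(\cL^2).$$
Inserting this in (\ref{sq}) completes the proof.
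\end{proof}

\subsection{Twisted mean values}
\begin{lemma}\label{twist}
Under (\ref{par}), we have $\langle x^{it}M^k\rangle\ll T^{-\delta}$ for $k=1,2$.
\end{lemma}

\begin{proof}
Detect $(b,c)=1$ by $\sum_{d\mid(b,c)}\mu(d)$ and replace $b,c$ by $db,dc$. This leaves $c/b$ unchanged and produces a factor $1/d$. It therefore suffices to treat, in place of each factor $M$, a function
$$X(t)\sum_{b\leqs B}\beta_b\,b^{-1/2-it}\sum_{c\leqs C}\alpha_c\,c^{-1/2+it},\qquad\alpha_c,\beta_b\lo1 .$$
Apply Lemma~\ref{expl} and (\ref{chi}), and divide into dyadic ranges. We obtain $\lo1$ expressions $T^{1/2}(NN')^{-1/2}\Sigma$, where
$$\Sigma=\sum_{n\asymp N}\sum_{n'\asymp N'}a_na'_{n'}\,W\Big(\frac nN,\frac{n'}{N'}\Big)e\Big(k\Big(\frac{xn}{n'}\Big)^{1/k}\Big),\qquad\frac{xN}{N'}\asymp T^k .$$
Here $W$ is a weight and $a_n,a'_{n'}\lo1$. The variable $n$ is the product of the $k$ variables $c$, and $n'$ is the product of the $k$ variables $b$. Except in the term coming from $\Omega$, one of $n,n'$ has an additional factor $m$ with coefficient $\Lambda(m)$. We must prove
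\begin{equation}\label{goal}
\Sigma\ll(NN'T)^{1/2}T^{-\delta}.
\end{equation}

Let $k=2$. If $m$ belongs to $n$, then $N\ll N'\ll B^2=T^{1-2\eps}$. Otherwise $N\ll C^2$ and $N'\ll T^{\ell+2\nu}\leqs T^{2/5}$. In both cases we separate the variables, and Proposition~\ref{bil} gives (\ref{goal}).

Let $k=1$. Since $N'\gg x/T\geqs T$, we must have $n=c$ and $n'=bm$. Thus
$$N\ll C,\qquad N'\asymp TZ,\qquad\text{where }Z=T^\ell N .$$
We decompose $\Lambda(m)$ by \textsc{Heath-Brown}'s identity \cite{HB1},
$$\Lambda=\sum_{j=1}^J(-1)^{j-1}\binom Jj\mu_z^{*j}*1^{*(j-1)}*\ln\qquad\text{on }[1,z^J],$$
where $\mu_z$ is $\mu$ restricted to $[1,z]$. We take $z=T^{\eps/2}$ and $J=\lceil20/\eps\rceil$, and apply a smooth dyadic partition to every factor of $m$.

\emph{Some factor $v$ of $m$ has size $V\geqs ZT^\eps$.} This factor exceeds $z$, so its coefficient is a weight in $v/V$. Write $n'=uv$ with $u\asymp U=N'/V\ll T^{1-\eps}$. For a weight $W_1$, Poisson summation and (\ref{sp}) give, up to a negligible error,
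$$\sum_vW_1\Big(\frac cN,\frac uU,\frac vV\Big)e\Big(\frac{xc}{uv}\Big)=\frac V{T^{1/2}}\sum_{r\asymp T/V}W_2\Big(\frac cN,\frac uU,\frac{rV}T\Big)e\Big(2\sqrt{\frac{xcr}u}\Big),$$
where $W_2$ is a weight. We may assume that the last sum is not empty. Separate the variables and treat $cr$ as a single variable. Its size is $NT/V\leqs T^{1-\eps}$, because $Z\geqs N$, and the phase still has size $T$. Proposition~\ref{bil} yields
$$\Sigma\lo\frac V{T^{1/2}}\Big(\frac{NT}V\,U\Big)^{1/2}T^{1/2-\delta}=(NN'T)^{1/2}T^{-\delta}.$$

\emph{Every factor of $m$ has size less than $ZT^\eps$.} The product of these factors is $\gg N'/B\gg ZT^{1/2}$. Multiplying them one at a time, we find a partial product $v$ of size $V$ with $ZT^\eps\leqs V\leqs Z^2T^{2\eps}$. Write $n'=uv$ again. Then $U\asymp TZ/V\ll T^{1-\eps}$, and by (\ref{par})
$$NVU^{1/2}\ll NZ^{3/2}T^{1/2+\eps}\ll T^{(1+3\ell+5\nu)/2+\eps}\leqs T^{1-\eps}.$$
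After separating the variables, Lemma~\ref{tri} with $H=N$ gives (\ref{goal}).
\end{proof}

\section{On the increments of $\theta(x)-x$}

\begin{theorem}
The estimate (\ref{local}) holds as $x\to\infty$ with $\sqrt x\ln x\leqs h=x^{1/2+o(1)}$. The estimate (\ref{global}) holds for all large $x$.
\end{theorem}

\begin{proof}
Let $Y=\sqrt x\ln x$, $T_1=x/Y$ and $x\leqs y\leqs2x$. We have $\psi(y)-\theta(y)\ll\sqrt x$. By the Brun--Titchmarsh inequality, $\psi(y)$ differs by $O(Y)$ from the mean of $\psi$ over $[y,y+Y]$. The explicit formula for $\int\psi$ then gives
$$\theta(y)=y-\sum_\rho\frac{(y+Y)^{\rho+1}-y^{\rho+1}}{Y\rho(\rho+1)}+O(Y).$$
The summand is both $y^\rho/\rho+O(Y/\sqrt x)$ and $O(x^{3/2}/(Y\gamma^2))$. Using the first form for $|\gamma|\leqs T_1$ and the second otherwise, we get
\begin{equation}\label{trunc}
\theta(y)=y-\sum_{|\gamma|\leqs T_1}\frac{y^\rho}\rho+O(\sqrt x\ln x).
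\end{equation}

To prove (\ref{local}), put $T_0=x/h$ and $u=\ln(1+h/x)$, and subtract (\ref{trunc}) at $x$ from (\ref{trunc}) at $x+h$. Each zero with $|\gamma|\leqs T_0$ contributes $O(h/\sqrt x)$. Hence
$$|\theta(x+h)-\theta(x)-h|\leqs2\sqrt x\,\Big|\sum_{T_0<\gamma\leqs T_1}x^{i\gamma}R(\gamma)\Big|+O(\sqrt x\ln x),$$
where $R(t)=(e^{(1/2+it)u}-1)/(\frac12+it)$. For $t\geqs T_0$ we have $R'(t)\ll1/(T_0t)$ and $t|R(t)|=2|\sin(ut/2)|+o(1)$.

Cut $(T_0,T_1]$ into intervals of length $\eps T_0$. On each of them $R$ is constant up to $O(\eps/t)$. Theorem~\ref{zeros} applies with $\tau\to1/2$, since $T_0$ and $T_1$ are both $x^{1/2+o(1)}$. So the sum over $\gamma$ has modulus at most
$$\Big(\frac{12}{13}+o(1)\Big)\frac{\ln x}{4\pi}\int_{T_0}^{T_1}\big(2|\sin(ut/2)|+O(\eps)\big)\frac{dt}t+O(\ln x).$$
The integral is $(4/\pi+O(\eps))\ln(T_1/T_0)+O(1)$. Letting $\eps\to0$ slowly gives (\ref{local}).

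To prove (\ref{global}), take $y=x$ in (\ref{trunc}). Bound the terms with $|\gamma|\leqs x^{3/7}$ by their moduli. For the others, use Theorem~\ref{zeros} on intervals $(T,(1+\eps)T]$ and let $\eps\to0$. This gives
$$|\theta(x)-x|\leqs\frac{\sqrt x\ln^2x}\pi\Big(\frac18-\int_{3/7}^{1/2}\frac{\tau(7\tau-3)}{6+\tau}\,d\tau+o(1)\Big).$$
As $6+\tau\leqs13/2$, the integral is at least $\frac2{13}\cdot\frac5{588}>\frac1{8\cdot96}$.
\end{proof}

\section{Application to intervals containing primes}

\begin{theorem}
Let $c=252/325$. For all large $x$, the estimate (\ref{gap}) holds, and so $(x,x+c\sqrt x\ln x]$ contains $\gg\sqrt x$ primes. In particular, the $k$th prime satisfies
$$p_{k+1}-p_k<\tfrac79\sqrt{p_k}\,\ln p_k\qquad\text{for all large }k .$$
\end{theorem}

\begin{proof}
We insert Theorem~\ref{zeros} into the argument of \cite{CMS}, and we quote two results used there. The first is \textsc{Iwaniec}'s bound \cite{Iw}
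\begin{equation}\label{BT}
\pi(y+\sqrt y)-\pi(y)\leqs\Big(\frac{36}{11}+o(1)\Big)\frac{\sqrt y}{\ln y}.
\end{equation}
The second is the inequality $\mathcal C^+(36/11)>25/21$ of \cite{CMS}. It says that there is an even real function $f$, with Fourier transform $g(u)=\int f(t)e(-tu)\,dt$ and $g_+=\max(g,0)$, such that
\begin{equation}\label{ext}
D:=f(0)-\frac{36}{11}\int_{|u|>1}g_+(u)\,du-\frac{25}{21}\|f\|_1>0 .
\end{equation}
The inequality being strict, we may smooth and truncate so that $g\in C_c^\infty(\mathbb R)$.

Let $h=c\sqrt x\ln x$ and write $[x,x+h]=[ae^{-\Delta},ae^\Delta]$. Then $a\sim x$ and $\Delta\sim h/(2x)$. The explicit formula gives
\begin{equation}\label{cms}
\frac1{\Delta\sqrt a}\sum_n\frac{\Lambda(n)}{\sqrt n}\,g\Big(\frac{\ln(n/a)}\Delta\Big)=f(0)-\frac1{\sqrt a}\sum_\gamma a^{i\gamma}f\Big(\frac{\gamma\Delta}{2\pi}\Big)+o(1).
\end{equation}

Since $f$ decays rapidly, the zeros with $|\gamma|\Delta\notin[\eps,1/\eps]$ contribute $O(\eps\Delta^{-1}\ln x)$ to the last sum. Cut the remaining range into intervals of length $\eps^2/\Delta$, on which $f(\gamma\Delta/2\pi)$ is constant up to $O(\eps^2)$. Their heights are $\asymp_\eps\sqrt x/\ln x$. So Theorem~\ref{zeros}, with $a$ in place of $x$, gives after letting $\eps\to0$
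$$\frac1{\sqrt a}\Big|\sum_\gamma a^{i\gamma}f\Big(\frac{\gamma\Delta}{2\pi}\Big)\Big|\leqs\frac{12}{13}\cdot\frac{\ln x}{2\Delta\sqrt a}\,\|f\|_1+o(1)=\frac{12}{13c}\|f\|_1+o(1).$$
Here $12/(13c)=25/21$.

On the left of (\ref{cms}), only $O(\ln x)$ proper prime powers occur, and they contribute $o(1)$. The function $g(\ln(n/a)/\Delta)$ varies by $O(1/\ln x)$ on intervals of length $O(\sqrt x)$. Hence, by (\ref{BT}), the primes outside $(x,x+h]$ contribute at most $\frac{36}{11}\int_{|u|>1}g_++o(1)$. Combining these bounds with (\ref{ext}), we obtain
$$(2+o(1))\,\|g\|_\infty\,\frac{\theta(x+h)-\theta(x)}h\geqs D+o(1),$$
which is (\ref{gap}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} L. Alp\"oge (with Claude), note accompanying the Lean formalization of the Riemann hypothesis for Dirichlet $L$-functions, 20 November 2026, \texttt{alpo.ge/remark.pdf}.
\bibitem{BH} R. C. Baker and G. Harman, \emph{Numbers with a large prime factor}, Acta Arith. 73 (1995), 119--145.
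\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa 13 (1986), 449--472.
\bibitem{BK} S. Broadbent, H. Kadiri, A. Lumley, N. Ng and K. Wilk, \emph{Sharper bounds for the Chebyshev function $\theta(x)$}, Math. Comp. 90 (2021), 2281--2315.
\bibitem{CMS} E. Carneiro, M. B. Milinovich and K. Soundararajan, \emph{Fourier optimization and prime gaps}, Comment. Math. Helv. 94 (2019), 533--568.
\bibitem{CH} A. Chirre and H. A. Helfgott, \emph{Optimal bounds for sums of non-negative arithmetic functions}, arXiv:2512.15709.
\bibitem{CPL} A. Chirre, V. J. Pereira J\'unior and D. de Laat, \emph{Primes in arithmetic progressions and semidefinite programming}, Math. Comp. 90 (2021), 2235--2246.
\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. 76 (1998), 497--522.
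\bibitem{CD} M. Cully-Hugill and A. W. Dudek, \emph{A conditional explicit result for the prime number theorem in short intervals}, arXiv:1902.05065.
\bibitem{Du} P. Dusart, \emph{Estimates of some functions over primes without R.H.}, arXiv:1002.0442.
\bibitem{FJ} A. Fiori and M. Jaskari, \emph{Explicit bounds for the prime number theorem}, arXiv:2609.23222.
\bibitem{Go} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. 143 (1993), 395--413.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.
\bibitem{HB1} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.
\bibitem{HB2} D. R. Heath-Brown, \emph{The Pjatecki\u\i--\v Sapiro prime number theorem}, J. Number Theory 16 (1983), 242--266.
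\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{Iw} H. Iwaniec, \emph{On the Brun--Titchmarsh theorem}, J. Math. Soc. Japan 34 (1982), 95--123.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{On the structure of the Selberg class, VII: $1<d<2$}, Ann. of Math. 173 (2011), 1397--1441.
\bibitem{LN} E. S. Lee and P. Nosal, \emph{Sharper bounds for the error in the prime number theorem assuming the Riemann Hypothesis}, arXiv:2312.05628.
\bibitem{Sc} L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$. II}, Math. Comp. 30 (1976), 337--360.
\end{thebibliography}

\end{document}
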